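# The Fine-Grained Complexity of FIFO Miss Ratio Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a sequence of $n$ page requests, the *miss ratio curve* problem asks for the number of cache misses at every cache size from $1$ to $K$. For the LRU policy, an $O(n\log n)$-time algorithm has been known since the 1970s. For FIFO, no polynomial worst-case improvement over $K$ separate simulations is known. We prove that an $O((nK)^{1-\epsilon})$-time algorithm would give an exponential speedup for the satisfiability of unrestricted Boolean circuits, and would also refute the Orthogonal Vectors Hypothesis. The same holds for finding a size that meets a given miss ratio, and for detecting Belady's anomaly among the sizes up to $K$.

We also determine the complexity of approximating the curve. For every $g\ge1$, we compute a $g$-approximation in $\tilde O(n+n\min(K,n/g)/g^2)$ time, and we show that this tradeoff is optimal up to $n^{o(1)}$ factors under either assumption.

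## 1 Introduction

A *trace* is a sequence of requests to pages. A *FIFO cache* of size $k$ starts empty and holds at most $k$ pages. A request to a page in the cache is a *hit* and changes nothing. Any other request is a *miss*: the page is loaded and, if the cache was full, the page that was loaded earliest is evicted. Let $F_S(k)$ be the number of misses on a trace $S$ of length $n$, so that $F_S(k)/n$ is the *miss ratio*. Given $S$ and $K\le n$, the *FIFO Curve* problem is to compute $F_S(1),\dots,F_S(K)$. In its approximate version, each value may be overestimated by a given factor.

### 1.1 Miss ratio curves

Miss ratio curves go back to Mattson et al. [8] in 1970 and are the standard tool for choosing a cache size. Mattson et al. showed that one pass over the trace gives the whole curve for any *stack policy*, that is, a policy under which a smaller cache is always contained in a larger one. For LRU this takes $O(n\log n)$ time [5]; see also [4].

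FIFO is not a stack policy. A larger FIFO cache can even miss more often than a smaller one, which is known as *Belady's anomaly* [3]. FIFO queues underlie current cache designs [16], and there are practical heuristics for estimating their curves [11, 13]. To our knowledge, however, the $O(nK)$ worst-case cost of simulating every size has not been reduced by a polynomial factor, and no superlinear lower bound was known.

In Section 3 we prove that separate simulation is conditionally optimal. We assume the *Satisfying Pair Hypothesis (SPH)*, stated in Section 2. It follows from the Orthogonal Vectors Hypothesis, and it also follows from the hypothesis that exhaustive search is essentially optimal for general Circuit-SAT.

**Theorem 1.** *Fix $0<\alpha\le1$ and $\epsilon>0$. Under SPH, FIFO Curve with $K=\lfloor n^\alpha\rfloor$ has no $O(n^{1+\alpha-\epsilon})$-time algorithm.*

Two basic questions about the curve are already this hard. In *Cache Sizing* we are given $S$, $K$ and a target $f$, and must decide whether $F_S(k)\le f$ for some $k\le K$. In *Anomaly Detection* we are given $S$ and $K$, and must decide whether $F_S(k)<F_S(k')$ for some $k<k'\le K$.

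**Theorem 2.** *Fix $0<\alpha\le1$ and $\epsilon>0$. Under SPH, neither Cache Sizing nor Anomaly Detection, restricted to $K\le n^\alpha$, has an $O(n^{1+\alpha-\epsilon})$-time algorithm.*

Both theorems come from one construction, in which a fixed trace evaluates a Boolean circuit and the input of the circuit is the cache size.

**Related work.** The closest hardness results are due to Monniaux and Touzeau [10]. They ask whether some path through a control-flow graph leads to a hit, and prove that for FIFO this is NP-complete on acyclic graphs and PSPACE-complete in general. The idea of using the FIFO queue as a delay line that stores bits comes from their work. In their setting there is one cache size, and the hardness comes from the choice of path. In ours there is one path, which must drive the same computation correctly in many caches of different sizes.

Fornai and Iványi [7] proved that the ratio in Belady's anomaly is unbounded. They observed that the miss rate of a cyclic scan depends on the initial order of the queue. Our approximation lower bound uses a block version of this observation.

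Abboud et al. [1] used satisfying-pair problems to base the hardness of edit distance on the satisfiability of branching programs. We follow their framework, with arbitrary circuits in place of branching programs.

### 1.2 Approximate miss ratio curves

Theorem 1 leaves open whether the curve can be approximated quickly. Approximation guarantees are known for LRU [6], but the FIFO estimators of [11, 13] are justified experimentally. A *$g$-approximation* is a list of values with $F_S(k)\le\hat F(k)\le g\,F_S(k)$ for all $k\le K$. Section 4.1 gives the following algorithm.

**Theorem 3.** *For any $1\le g\le n$, a $g$-approximation can be computed deterministically in time*
$$O\Big(n\log^3n+\frac{n\min(K,n/g)}{g^2}\log^2n\Big).$$

Section 4.2 matches this bound wherever its exponent exceeds one.

**Theorem 4.** *Fix $0<\alpha\le1$, $\gamma\ge0$ and $\epsilon>0$ such that $\beta=\min(\alpha,1-\gamma)>2\gamma$. Under SPH, no $O(n^{1+\beta-2\gamma-\epsilon})$-time algorithm computes an $O(n^\gamma)$-approximation for $K=\lfloor n^\alpha\rfloor$. For $\gamma=0$, the same holds for estimating all miss ratios within any fixed additive error smaller than $1/2$.*

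For the full curve ($K=n$), the complexity is therefore $n+n^2/g^3$ up to $n^{o(1)}$ factors. Near-linear time suffices for an $n^{1/3}$-approximation and, under SPH, for nothing polynomially better.

## 2 Preliminaries

We work on a word RAM. A page is *fresh* if it has not occurred earlier in the trace.

In a cache of size $k$, the page loaded by the $i$th miss is evicted by the $(i+k)$th miss. Hence the outcome of a request depends only on the number of misses since its page was last loaded. In particular, when two traces on disjoint sets of pages are concatenated, no request changes its outcome. We need two more facts.

**Lemma 1.** *Suppose distinct pages $p_1,\dots,p_a$ were last loaded by consecutive misses, in this order, and are now requested in this order. If $p_1$ is present, all these requests hit. Otherwise they all miss.*

*Proof.* If $p_1$ is present, so are the younger pages, and hits change nothing. Page $p_{i+1}$ is evicted exactly one miss after $p_i$. So if $p_i$ is absent when it is requested, then $p_{i+1}$ is absent after this miss. ∎

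**Lemma 2.** *If no page occurs more than twice in $S$, then $F_S$ is non-increasing.*

*Proof.* Let $k<k'$. We show by induction along $S$ that every miss for size $k'$ is a miss for size $k$. First requests always miss. If a second request misses for size $k'$, at least $k'$ misses lie between it and the first request. These are also misses for size $k$, so the page has left the smaller cache too. ∎

All our reductions start from the following problem. Circuits have fan-in two, and their size counts inputs and gates.

**Definition 1 (Satisfying Pair).** Given a Boolean circuit $C(a,b)$ of size $s$ and two lists $A,B$ of $M$ bit strings each, decide whether $C(a,b)=1$ for some $a\in A$ and $b\in B$.

**Conjecture 1 (Satisfying Pair Hypothesis).** For every $\epsilon>0$, Satisfying Pair has no algorithm with running time $M^{2-\epsilon}s^{O(1)}$.

Each of the next two conjectures implies SPH.

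**Conjecture 2 (Circuit-SAT Hypothesis).** For every $\epsilon>0$, satisfiability of circuits with $\ell$ inputs and size $s$ has no algorithm with running time $2^{(1-\epsilon)\ell}s^{O(1)}$.

**Conjecture 3 (Orthogonal Vectors Hypothesis).** For every $\epsilon>0$, detecting an orthogonal pair between two lists of $M$ vectors in $\{0,1\}^d$ has no algorithm with running time $M^{2-\epsilon}d^{O(1)}$.

For Conjecture 2, let $A$ and $B$ list all assignments to the two halves of the inputs [14]. For Conjecture 3, let $C$ test orthogonality.

The recent refutations of ETH and SETH concern formulas of bounded clause width. They leave Conjecture 2 open, even in its stronger form for CNF formulas of unbounded width; see [9]. Our reductions are deterministic, so the randomized version of SPH gives the same bounds for randomized algorithms.

## 3 Miss Ratio Curves

This section proves Theorems 1 and 2. We first make a FIFO cache evaluate a layered circuit, and then encode Satisfying Pair by such circuits.

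### 3.1 Simulating a circuit

We write $[\,\cdot\,]$ for the truth value, $0$ or $1$, of a condition.

**Definition 2.** Let $1\le N\le W$ and $R\ge9$. An *$(N,W,R)$-circuit* takes an input $x\in\{0,\dots,N\}$ and has layers $0,\dots,R$ of at most $W$ nodes each. A *literal* is a node or its negation.

- Layer $0$ consists of the nodes $t_j=[j\le x]$ for $1\le j\le N$.
- Every later node is the AND of two literals of the preceding layer, and each node occurs at most four times as an argument.
- Every layer contains designated nodes computing $t_1,\dots,t_N$.

The output $\varphi(x)$ is a literal of layer $R$.

Fix such a circuit and an integer $L\ge200W$, and set $k_0=10L$. The cache of size $k_0+x$ will evaluate the circuit on input $x$.

We say that a trace *prepares layer $r$* if there are distinct pages, independent of $x$, with the properties below. They consist of a *field* $z_1,\dots,z_L$ and nine *wires* for each literal of layer $r$. For every $x$, at the end of the trace:

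1. The cache of size $k_0+x$ is full, and $z_1,\dots,z_L$ are its oldest pages, in this order.
2. A wire of a literal $v$ is absent if $v(x)=1$. If $v(x)=0$, it is present and is not among the $2L$ oldest pages.

Thus requesting a wire of $v$ causes $v(x)$ misses.

**Lemma 3.** *In $O(LR)$ time we can construct a trace $S_0$ of length $O(LR)$ that prepares layer $R$ and satisfies $F_{S_0}(k_0+x)=c_0+(R-9)x$ for $0\le x\le N$, where $c_0$ does not depend on $x$.*

The trace consists of a part that prepares layer $0$, followed by one *round* for each further layer. The main difficulty is to keep all $N+1$ caches synchronized, since a page needs $k_0+x$ misses to travel through the queue. The circuit supplies the $x$ additional misses itself, through the wires of $t_1,\dots,t_N$. Certain long runs of fresh pages, marked below, are called *fillers*.

**Constructing the input layer.** Request fresh pages $u_1,\dots,u_{3L}$, followed by a filler of length $k_0+N-3L$. For $i\le3L$, the $i$th eviction removes $u_i$.

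Put $y=N-x$. Between operations, the number of evictions so far will have the form $q+\lambda y$, with $q$ and $\lambda\ge1$ independent of $x$. At present $(q,\lambda)=(0,1)$. Each fresh request adds one to $q$. We use two operations.

- *Opening a ruler.* Request $u_{q+\lambda N},u_{q+\lambda(N-1)},\dots,u_{q+\lambda}$, and then $\lambda N$ fresh pages. The first $N$ of these pages, in the order requested, form the *ruler* $p_1,\dots,p_N$.
- *Closing a ruler.* Request its pages $p_1,\dots,p_N$ again.

We open ten rulers. We then request $2L$ fresh pages, of which the first $L$ are the field. Next we close the ten rulers, and then open nine more. We finish with a filler of length $k_0-2L-54N$.

**Claim 1.** *This trace prepares layer $0$, and its number of misses is a constant minus $9x$.*

*Proof.* When a ruler is opened, $u_{q+\lambda i}$ is present exactly if $i>y$. So the first $x$ requests hit and the remaining $y$ miss. After the $\lambda N$ fresh pages, there have been $q+\lambda N+(\lambda+1)y$ evictions, which include all pages that hit. Hence $p_j$ has been reloaded if $t_j=0$ and is absent if $t_j=1$. The pair $(q,\lambda)$ becomes $(q+\lambda N,\lambda+1)$. Since $q$ never decreases, different rulers are disjoint.

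Closing a ruler misses on exactly its $x=N-y$ absent pages, provided that its reloaded pages are still present. It changes $(q,\lambda)$ to $(q+N,\lambda-1)$.

The first ten openings thus use $\lambda=1,\dots,10$ and $55N$ fresh pages. The last nine use $\lambda=1,\dots,9$ and $45N$ fresh pages. There are $2L+129N\le3L$ requests between the two fillers, so no page loaded there is evicted there, and the proviso holds. Also, $q$ reaches $2L+110N\le3L$ before the second filler, so all the pages $u_i$ that we use exist.

The number of misses from the loading of $z_1$ to the end, inclusive, is
$$2L+10x+9(N-x)+45N+(k_0-2L-54N)=k_0+x .$$
The cache therefore consists of exactly the pages loaded by these misses, and the $2L$ fresh pages are the oldest.

In each of the last nine rulers, $p_j$ is present exactly if $t_j=0$. These pages are the wires of $t_j$. In each of the first ten rulers, $p_j$ is present exactly if it missed during the closing, that is, if $t_j=1$. Nine of these pages serve as the wires of $\neg t_j$.

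Finally, the misses that depend on $x$ number $19(N-x)+10x$. ∎

**Constructing a round.** Suppose layer $r-1$ is prepared, with field $z_1,\dots,z_L$, and let layer $r$ have $w$ nodes. Every literal of layer $r$ has the form $v=[a+b\ge\theta]$, where $a,b$ are literals of layer $r-1$ and $\theta\in\{1,2\}$. For a node we take its two arguments and $\theta=2$. For its negation we take the negated arguments and $\theta=1$.

The *write gadget* for $v$ at offset $i$ makes the following requests, always using wires that are still unused:

1. a wire of $a$ and a wire of $b$;
2. the ten pages $z_{i+\theta},\dots,z_{i+\theta+9}$;
3. a wire of $\neg a$ and a wire of $\neg b$;
4. nine fresh pages, called the *record* of $v$;
5. the ten pages of step 2 again.

Give the nodes of layer $r$ the offsets $0,42,\dots,42(w-1)$. The round has three phases.

- *Write.* For each node $v$ in order, with offset $i$, run the gadget for $v$ at offset $i$ and then the gadget for $\neg v$ at offset $i+21$.
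- *Pad.* Request $L$ fresh pages, which form the new field. Request one unused wire of each of $t_1,\dots,t_N$. Then request a filler of length $k_0-42w-L$.
- *Fetch.* For each node $v$ in order, request $3$ fresh pages, the record of $v$, $21$ fresh pages, the record of $\neg v$, and $9$ fresh pages.

Each occurrence of a node as an argument uses two wires of that node and two of its negation. So the write phase uses at most eight wires per literal and leaves one for the pad phase.

**Correctness.** Number the misses of the round from $1$. For $i\le L$, miss $i$ evicts $z_i$. The write phase and the new field have at most $66w+L$ requests, so fewer than $2L$ misses precede any request to a wire. By property 2, such a request misses exactly when its literal is $1$.

**Claim 2.** *The write gadget for $v$ at offset $i$ starts after exactly $i$ misses and causes exactly $21$ misses. Its record is loaded by misses $i+10v+3,\dots,i+10v+11$.*

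*Proof.* By induction the gadget starts after $i$ misses. Earlier gadgets of the round have requested only field pages with index below $i$.

Step 1 causes $a+b$ misses, after which $z_{i+\theta}$ is absent exactly if $v=1$. By Lemma 1, step 2 causes $10v$ misses. Step 3 causes $2-a-b$ misses, which gives the stated positions for step 4.

If $v=1$, the pages of step 5 were just reloaded, and they all hit. If $v=0$, there have been $i+11\ge i+\theta+9$ misses, so all ten pages are absent and miss. In both cases the total is $2+9+10=21$. ∎

**Claim 3.** *The round causes $k_0+x+42w$ misses and prepares layer $r$.*

*Proof.* Since $t_1+\dots+t_N=x$, the first two phases cause
$$42w+L+x+(k_0-42w-L)=k_0+x$$
misses, which is the cache size. Now number the misses of the fetch phase from $1$. Its $i$th miss evicts the page loaded by the $i$th miss of the round.

Consider a node $v$ with offset $i$, and assume inductively that its part of the fetch phase starts after $i$ misses. We apply Claim 2 and Lemma 1 to its two records.

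- Case 1: $v=0$. The record of $v$ occupies positions $i+3,\dots,i+11$, and that of $\neg v$ occupies $i+34,\dots,i+42$. The three fresh pages evict the first page of the record of $v$, so this whole record misses. After the $21$ fresh pages there have been $i+33$ misses, so the record of $\neg v$ hits. The last nine fresh pages evict it.
- Case 2: $v=1$. The record of $v$ occupies positions $i+13,\dots,i+21$, and that of $\neg v$ occupies $i+24,\dots,i+32$. The record of $v$ hits. After the $21$ fresh pages there have been $i+24$ misses. So the record of $v$ has been evicted, and the whole record of $\neg v$ misses.

In both cases the node accounts for $42$ misses. The record of the true literal ends up absent, and the record of the false literal is reloaded. We take the records as the new wires. Those that are present are among the youngest $42w\le L$ pages, so property 2 holds. After the $42w$ misses of this phase, the oldest pages are the new field, so property 1 holds. ∎

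Claims 1 and 3 prove Lemma 3, since the input layer and each round have length $O(L)$. It follows that the truth table of the circuit appears as a piece of a FIFO curve.

**Lemma 4.** *In $O(LR)$ time we can construct a trace $S_1$ of length $O(LR)$ with $F_{S_1}(k_0+x)=c_1+\varphi(x)$ for $0\le x\le N$, where $c_1$ does not depend on $x$.*

*Proof.* A *ramp* requests $k_0+N$ fresh pages and then the same pages in reverse order. For $k\le k_0+N$ it has exactly $k$ hits. Let $S_1$ consist of $S_0$, one wire of $\varphi$, and $R-9$ ramps. The ramps cancel the term $(R-9)x$. ∎

### 3.2 The reduction from Satisfying Pair

**Lemma 5.** *Let $C$ be a circuit of size $s$, let $D\ge N$ and $E\ge1$ be integers, and let $a_1,\dots,a_N$ and a list $B'$ of at most $DE$ strings be given. For some $\kappa=(s\log(2D))^{O(1)}$, we can construct in $O(DE\kappa^2)$ time an $(N,D\kappa,E\kappa)$-circuit with $\varphi(0)=0$ and*
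$$\varphi(x)=[\,C(a_x,b)=1\text{ for some }b\in B'\,]\qquad(1\le x\le N).$$

*Proof.* We first describe ordinary circuits for $E+1$ stages.

The first stage computes $[x=j]=t_j\wedge\neg t_{j+1}$ for $1\le j\le N$, where $t_{N+1}=0$. It obtains each bit of $a_x$ as a balanced OR of some of these values. Each further stage evaluates $C(a_x,b)$ in parallel for up to $D$ hard-wired strings $b\in B'$, and ORs the results into a flag that is initially $0$. Every stage passes on $t_1,\dots,t_N$, the bits of $a_x$, and the flag. The output is the AND of the final flag and $t_1$.

A stage has size $O(Ds)$ and depth $O(s+\log D)$. To bring it into the form of Definition 2, express every gate by ANDs and negations, and obtain constants from $t_1\wedge\neg t_1$. A node $v$ is copied to the next layer as $v\wedge v$, so each node can have two copies. Use binary trees of copies for fan-out, and chains of copies for values that skip layers. The stage then has width $O(Ds)$ and $O((s+\log D)\log(2Ds))$ layers. ∎

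Call an $(N,W,R)$-circuit *satisfiable* if $\varphi(x)=1$ for some $x$.

**Lemma 6.** *Fix $0<\nu<\mu$, $\rho>0$ and $\epsilon>0$. Under SPH, satisfiability of $(\lfloor n^\nu\rfloor,\lfloor n^\mu\rfloor,\lfloor n^\rho\rfloor)$-circuits with $\varphi(0)=0$ cannot be decided in $O(n^{\nu+\mu+\rho-\epsilon})$ time.*

*Proof.* Suppose it can. Given a Satisfying Pair instance with $M$ large, set $n=\lceil M^{1/(\mu+\rho)}\rceil$. Fix $0<\eta<\min(\mu-\nu,\rho,\nu/3,\epsilon/3)$, and let
$$N=\lfloor n^\nu\rfloor,\qquad D=\lfloor n^{\mu-\eta}\rfloor,\qquad E=\lfloor n^{\rho-\eta}\rfloor .$$

If the factor $\kappa$ of Lemma 5 exceeds $n^\eta$, then $s\ge M^{\Omega(1)}$, and trying all pairs takes $s^{O(1)}$ time.

Otherwise, split $A$ into groups of $N$ strings and $B$ into groups of $DE$ strings, repeating strings to fill the last groups. For each pair of groups, build the circuit of Lemma 5, extend it to depth $\lfloor n^\rho\rfloor$ by copying, and run the assumed algorithm. There are $O(M^2n^{2\eta-\nu-\mu-\rho})$ pairs of groups, and each costs $O(n^{\mu+\rho}+n^{\nu+\mu+\rho-\epsilon})$. The total is $O(M^2n^{-\eta})=M^{2-\Omega(1)}$, contrary to SPH. ∎

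**Analysis.** Given $\alpha$ and $\epsilon$, fix $0<\delta<\min(\alpha,\epsilon)/4$ and take
$$\nu=\alpha-3\delta,\qquad \mu=\alpha-2\delta,\qquad \rho=1-\alpha+\delta .$$
Apply Lemma 4 with $L=200W$ to a circuit as in Lemma 6. For large $n$ we have $k_0+N\le n^\alpha$, and the trace has length $O(n^{1-\delta})$. We extend it to length $n$ by repeating its last request, which adds only hits.

The circuit is satisfiable exactly if the curve is not constant on $k_0,\dots,k_0+N$. Since $\nu+\mu+\rho=1+\alpha-4\delta>1+\alpha-\epsilon$, Lemma 6 gives Theorem 1.

Even a superpolylogarithmic speedup would have consequences. For a circuit with an even number $\ell$ of inputs, take $N=D=2^{\ell/2}$ and $E=1$ in Lemma 5. This gives a single trace of length $2^{\ell/2}s^{O(1)}$. A deterministic $n^2/\log^{\omega(1)}n$ algorithm for FIFO Curve would therefore decide the satisfiability of circuits of any polynomial size in time $2^\ell\,\mathrm{poly}(\ell)/f(\ell)$, for one superpolynomial function $f$. Williams [15] proved that such an algorithm implies $\mathsf{NEXP}\not\subseteq\mathsf{P/poly}$.

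### 3.3 Cache sizing and Belady's anomaly

For Theorem 2 we use the same circuits and parameters, with $K=k_0+N$. We must now also control the sizes below $k_0$.

**Cliff gadget.** Given a trace $S$, let $S^+$ be $S$ followed by $|S|+k_0$ requests that cycle through $k_0$ fresh pages. For $k\ge k_0$ this adds exactly $k_0$ misses. For $k<k_0$ every added request misses, by Lemma 1. Therefore
$$F_{S^+}(k)\ \ge\ |S|+k_0\ \ge\ F_{S^+}(k_0)\qquad\text{for all }k<k_0. \tag{1}$$

**Cache sizing.** Apply Lemma 4 to the output $\neg\varphi$, and let $S=S_1^+$. Since $\varphi(0)=0$, we have $F_S(k_0+x)=F_S(k_0)-\varphi(x)$. Compute $F_S(k_0)$ by one simulation and set $f=F_S(k_0)-1$. By (1), some $k\le K$ meets this target exactly if the circuit is satisfiable.

**Anomaly detection.** Here we need the curve to be monotone below $k_0$. We add requests that hit in the intended caches but flush every smaller cache.

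Take $S_1$ for the output $\varphi$, and cut it at its fillers $G_i$:
$$S_1=T_0\,G_0\,T_1\,G_1\cdots G_{R+1}\,T_{R+2}.$$
The last part $T_{R+2}$ includes the output wire and the ramps. No page occurs more than twice within one $T_i$. Indeed, the only repetitions within a part are:

- a ruler page, at its opening and closing;
- a field page, in steps 2 and 5 of a write gadget;
- a record page, when it is fetched and then used as a wire;
- a ramp page.

For $i\le R+1$, let $f_i(x)$ be the number of misses in $T_i$ for size $k_0+x$. We have $f_0(x)=3L$ and $f_1(x)=2L+119N-9x$. Each later $f_i(x)$ has the form $42w'+42w+L+x$. Here $|G_i|=k_0-42w-L$, and $42w'\le42W$ counts the preceding fetch phase, if there is one. In all cases,
$$f_i(0)\le3L,\qquad f_i(x)\le f_i(0)+x,\qquad f_i(0)+|G_i|\ge k_0. \tag{2}$$
Since $f_i(0)<k_0$, no page misses twice within $T_i$ for size $k_0$. So $T_i$ contains at least $f_i(0)$ distinct pages.

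Prepend a filler $G_{-1}$ of $3L$ new pages, and call the last $3L$ pages of $G_i$ the *guard* $H_i$. For each $0\le i\le R+1$, insert a second copy of $H_{i-1}$ into $G_i$, after its first $k_0-3L-f_i(0)$ pages. By (2), this position exists and precedes $H_i$. Call the resulting trace $S_2$.

**Claim 4.** *We have $F_{S_2}(k_0+x)=3L+c_1+\varphi(x)$ for $0\le x\le N$, and $F_{S_2}$ is non-increasing on $1,\dots,k_0-1$.*

*Proof.* Suppose a cache has $f$ misses in $T_i$. Between the loading of the first page of $H_{i-1}$ and its second request, that cache has
$$(3L-1)+f+(k_0-3L-f_i(0))=k_0-1+f-f_i(0) \tag{3}$$
misses.

For size $k_0+x$, assume inductively that all earlier inserted requests hit. Then $f=f_i(x)$, and by (2) the quantity (3) is smaller than $k_0+x$. So the inserted guard hits, by Lemma 1. This proves the first statement.

Now let $k<k_0$. We show by induction that no page of $T_i$ is present when $T_i$ starts. This is clear for $i=0$. If it holds for some $i\le R+1$, then every distinct page of $T_i$ misses, so $f\ge f_i(0)$. Hence (3) is at least $k$, and the whole inserted guard misses. The modified filler then causes $|G_i|+3L\ge k_0$ misses and leaves only filler pages in the cache. This proves the statement for $i+1$.

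For $k<k_0$, we may therefore give each $T_i$ a private copy of its pages without changing the outcome of any request. In the renamed trace every page occurs at most twice, so Lemma 2 applies. ∎

By Claim 4 and (1), the curve of $S_2^+$ is non-increasing on $1,\dots,k_0$. On $k_0,\dots,K$ it equals a constant plus $\varphi$. Since $\varphi(0)=0$, there is an anomaly among the sizes up to $K$ exactly if the circuit is satisfiable.

Both traces have length $O(LR)$, so the analysis of Section 3.2 completes the proof of Theorem 2.

## 4 Approximate Miss Ratio Curves

### 4.1 Upper bound

The algorithm of Theorem 3 saves a factor of $g$ twice: it simulates few sizes, and it stops each simulation early. We write $F$ for $F_S$.

**Lemma 7.** *After $O(n\log n)$ preprocessing, we can compute $\min(F(k),\tau)$ for any positive integers $k,\tau$ in $O(\tau\log n)$ time.*

*Proof.* Store the sorted positions of each page and the sorted positions of all first requests. We simulate only the misses. The next miss is the earliest future request to an absent page, and an absent page is either fresh or has been evicted.

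For fresh pages, keep a pointer into the list of first requests. When a page is evicted, find its next request, if there is one, by binary search and insert that position into a heap. The next miss is at the smaller of the pointer's position and the minimum of the heap. Each miss is processed in $O(\log n)$ time. ∎

Let $\mathrm{OPT}(k)$ be the minimum number of misses over all eviction strategies, for an initially empty cache of size $k$. This function is non-increasing. One value can be computed in $O(n\log n)$ time by always evicting the page whose next request is furthest away [2, 8]. We use the following form of a bound of Sleator and Tarjan [12].

**Lemma 8.** *For $h<k$, we have $\mathrm{OPT}(k)\le F(k)\le\frac{k}{k-h}\mathrm{OPT}(h)$.*

*Proof.* The first inequality is immediate. For the second, cut $S$ into a first piece with at most $k$ FIFO misses and further pieces with exactly $k$. The misses within a piece are on distinct pages. So any cache of size $h$ misses at least as often as FIFO in the first piece, and at least $k-h$ times in each other piece. ∎

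**Algorithm.** Let $K'=\min(K,\lfloor n/g\rfloor)$, and let $u$ be the number of distinct pages.

First consider $K'<k\le K$. If $u\le k$, we output the exact value $u$. Otherwise $n/g<k<u\le F(k)\le n$, and we output $n$.

Next, use binary search to partition $\{1,\dots,K'\}$ into $O(\log n)$ intervals on which $\lfloor\log_2\mathrm{OPT}\rfloor$ is constant. Consider a size $k$ in an interval with left endpoint $h$ and value $i$.

- If $k-h\ge2K'/g$, Lemma 8 gives $2^i\le F(k)\le(g/2)\,2^{i+1}$. We output $g\,2^i$.
- Otherwise we apply Lemma 7 with $\tau=\lceil n/g\rceil$. We output the exact value if it is smaller than $\tau$, and $n$ if it is not.

Every output lies between $F(k)$ and $gF(k)$.

**Analysis.** The partition needs $O(\log^2n)$ values of $\mathrm{OPT}$, and so takes $O(n\log^3n)$ time. The second case occurs for $O((1+K'/g)\log n)$ sizes, each costing $O((n/g)\log n)$. The sum of these costs is the bound of Theorem 3.

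### 4.2 Lower bound

To prove Theorem 4, we let the output of the circuit decide the order in which a set of pages enters the queue. We then scan these pages repeatedly.

**Lemma 9.** *Let an $(N,W,R)$-circuit and an integer $m$ with $L=m(N+1)\ge200W$ be given, and let $k_0=10L$. For every $n$ above a sufficiently large constant times $LR$, we can construct in $O(n)$ time a trace $S$ of length $n$ such that, for $0\le x\le N$:*

- *if $\varphi(x)=1$, then $F_S(k_0+x)\ge n-O(LR)$;*
- *if $\varphi(x)=0$, then $F_S(k_0+x)\le n/m+O(LR)$.*

*Proof.* Start with the trace $S_0$ of Lemma 3, and split its final field into consecutive blocks $Z_1,\dots,Z_m$ of $N+1$ pages each. Put $P=k_0+N+1$. Let $U$ be a block of $L$ fresh pages and $V$ a block of $P-2L$ fresh pages. After $S_0$, request a wire of $\varphi$ and then
$$Z_1\cdots Z_m\ \ U\ \ Z_m\cdots Z_1\ \ V .$$
The order within each block is always the same. So far the length is $O(LR)$. Complete the trace to length $n$ by repeating the *scan* $Z_1\cdots Z_m\,U\,V$. The scan has $P$ pages, and $k=k_0+x$ satisfies $1\le P-k\le N+1$.

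*Case 1: $\varphi(x)=1$.* The wire misses and evicts $z_1$, so all of $Z_1\cdots Z_m$ miss by Lemma 1. Then $U$ misses, the reversed blocks hit because $2L<k$, and $V$ misses. The last $P$ misses are now exactly the scan. Since $P>k$, its first page is absent. By Lemma 1, every request of every subsequent scan misses.

*Case 2: $\varphi(x)=0$.* The wire and $Z_1\cdots Z_m$ hit. Then $U$ misses and evicts the field, so the reversed blocks miss, as does $V$. The last $P$ misses are now
$$\pi=U\,Z_m\cdots Z_1\,V .$$

We claim that all later misses follow $\pi$ cyclically. Suppose this holds up to a miss on page $p$. The absent pages of the scan are then the $P-k$ pages that follow $p$ in $\pi$. If $p$ is not last in its block, its successor is requested next and misses. If $p$ is last in its block, the absent pages form a prefix of the next block of $\pi$, because every block has at least $N+1$ pages. The scan reaches the first page of that block before its other pages. This proves the claim.

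After the misses on $V$, the next scan thus misses only on $U$. The following scan misses only on $Z_m$, the next only on $Z_{m-1}$, and so on, until scan number $m+1$ misses on $Z_1$ and $V$. So there are $P$ misses per $m+1$ scans, and at most $P+n/(m+1)$ misses in all scans together. ∎

**Analysis.** With $\alpha,\beta,\gamma,\epsilon$ as in Theorem 4, fix $0<\delta<\min(\beta-2\gamma,\epsilon)/4$ and take
$$\nu=\beta-\gamma-3\delta,\qquad\mu=\beta-2\delta,\qquad\rho=1-\beta-\gamma+\delta .$$
Then $0<\nu<\mu$, and $\rho>0$ because $\beta\le1-\gamma$.

Given a circuit as in Lemma 6, apply Lemma 9 with $m=\lceil200W/(N+1)\rceil=\Theta(n^{\gamma+\delta})$. We have $LR=O(n^{1-\gamma-\delta})$, and $k_0+N\le n^\alpha$ for large $n$. The miss ratio at size $k_0+x$ is therefore $1-o(1)$ if $\varphi(x)=1$, and $O(n^{-\gamma-\delta})$ if $\varphi(x)=0$.

An $O(n^\gamma)$-approximation distinguishes these two cases, and so does an estimate with a fixed additive error below $1/2$. An algorithm violating Theorem 4 would thus decide satisfiability in $O(n+n^{1+\beta-2\gamma-\epsilon})$ time. Both exponents are smaller than $\nu+\mu+\rho=1+\beta-2\gamma-4\delta$, which contradicts Lemma 6. Theorem 4 follows.
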